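# Randomized Ex Post Implementation via Convex Duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when lotteries overturn the impossibility theorem of Jehiel, Meyer-ter-Vehn, Moldovanu, and Zame, which says that generic interdependent valuations with multidimensional signals allow only constant deterministic rules to be implemented ex post. Let $n\ge2$ agents have signals of dimensions $d_i\ge2$, and let $\kappa=\sum_i(d_i-1)$. With at most $\kappa$ alternatives, every implementable randomized rule is almost everywhere constant, for an open dense set of smooth or analytic valuations. With more than $\kappa$ alternatives, an open set of analytic valuations admits strictly implementable rules, so the threshold is exact. The positive result also holds for smooth valuations, except possibly when there are exactly $\kappa+1\ge4$ alternatives. Our proofs use the duality between mechanisms and scoring rules to count the valuations that implement a given rule.

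## 1. Introduction

In many collective decisions, what an alternative is worth to one participant depends on what the others know. The standard incentive requirement in such settings is *ex post implementation*: each agent should be content with a truthful report even after learning the other agents' signals. It is the analogue of dominant strategies for interdependent values, and it frees the designer from modeling the agents' beliefs [Bergemann and Morris 2005].

The central result on this requirement is negative. Jehiel, Meyer-ter-Vehn, Moldovanu, and Zame [2006] showed that with multidimensional signals and generic valuations, the only implementable deterministic rules are constant. Their proof examines the boundary between the regions where two alternatives are chosen. A randomized rule can vary continuously and need have no such boundary. This leaves open whether the obstruction is ex post incentive compatibility itself or only determinism.

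In this paper we show that the answer depends on the number of alternatives. Our starting point is the view of truthfulness developed by Frongillo and Kash [2012]. On any set of types, convex or not, a truthful rule selects subgradients of a convex function. Conjugating that function exchanges types with allocations, and turns a randomized mechanism into a proper scoring rule.

We use this duality to reverse the problem. It is hard to describe the rules implemented by a given profile of valuations, because one rule must serve all agents at once. The valuations that implement a given rule are much simpler: each agent's valuation is, separately, a proper scoring rule for the lotteries that the rule offers. We can count these scoring rules, and ask whether there are enough of them to account for a generic profile.

### 1.1 Our Contribution

Our main theorem (Theorem 1) locates a threshold at $\kappa=\sum_i(d_i-1)$ alternatives, where $d_i$ is the dimension of agent $i$'s signal.

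#### 1.1.1 Few Alternatives

With at most $\kappa$ alternatives, the impossibility theorem extends to all measurable randomized rules. We assume no continuity and place no restriction on the range. In particular, lotteries generically do not help when there are at least as many agents as alternatives.

#### 1.1.2 Many Alternatives

With more than $\kappa$ alternatives, the impossibility theorem fails for randomized rules. We construct open sets of valuations that admit rules with strict incentives. If signals are confined to a small neighborhood of a typical profile, such rules exist for generic valuations.

For analytic valuations, and for polynomials of sufficiently high degree, this settles every case. For smooth valuations we leave open the case of exactly $\kappa+1$ alternatives with $\kappa\ge3$.

#### 1.1.3 Summary of Novel Results

1. Generic impossibility for randomized rules with at most $\kappa$ alternatives (Theorem 3).
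2. Strict implementation on an open set of analytic valuations with at least $\kappa+1$ alternatives (Theorem 4), and of smooth valuations with at least $\kappa+2$ (Theorem 5).
3. Nearly efficient implementation under every small smooth perturbation of a private-value model with two agents and three alternatives (Theorem 6).
4. For any number of alternatives, an open set of valuations on which lotteries do not help (Proposition 1).

### 1.2 Related Work

With one-dimensional signals, efficient ex post implementation is possible under single-crossing conditions [Dasgupta and Maskin 2000]. Jehiel and Moldovanu [2001] showed that efficiency generically fails with multidimensional signals. The closest work to ours is Jehiel et al. [2006]. The walls of Section 4.1 express their geometric condition, and we follow them in using polynomial perturbations to prove genericity. With two alternatives, the randomized problem reduces to theirs by thresholding the probability. We know of no earlier determination of the randomized case in general.

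Known escapes from their theorem restrict the valuations, for instance to private goods [Bikhchandani 2006] or to separable forms [Jehiel et al. 2008; Eden et al. 2019], or relax the goal [Meyer-ter-Vehn and Morris 2011]. Our positive results keep exact incentives and allow perturbations that are neither private nor separable. Feng et al. [2023] study deterministic implementation without transfers. For private values, the power of lotteries against a deterministic lower bound was recently determined in truthful scheduling [Anastasiadis et al. 2026; Li 2026; Wang et al. 2026].

Several of our tools are borrowed. The subgradient characterization goes back to Rochet [1987], and the resulting symmetry of derivatives to work such as McAfee and McMillan [1988]. Inverting an underdetermined differential operator through its transpose is an idea of Gromov [1986, §2.3.8]. Section 5.1 adapts the usual iterative proof of the Cauchy–Kovalevskaya theorem. Section 5.3 applies the energy method of Hörmander [1955] to a perturbation of the equation of John [1938].

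### 1.3 Notation

Let $S=\prod_{i=1}^n[0,1]^{d_i}$ and $D=\sum_i d_i$. The coordinates $1,\dots,D$ are divided into blocks $I_1,\dots,I_n$, and $i(a)$ is the agent who owns coordinate $a$. We write $\nabla_i$ and $\nabla_i^2$ for the gradient and Hessian in block $I_i$. A *box* is a product of nondegenerate compact intervals. The formal transpose of a linear differential operator $A$ is $A^\top$.

We use three kinds of spaces of maps $S\to\mathbb R^{nk}$:

- $C^m$, the restrictions of $m$ times continuously differentiable maps on $\mathbb R^D$;
- $\Pi_m$, the polynomial maps of degree at most $m$;
- $\mathcal A_\delta$, for $\delta>0$, the maps with a bounded holomorphic extension to $\{z\in\mathbb C^D:\operatorname{dist}(z_a,[0,1])<\delta\ \forall a\}$, with the supremum norm there.

The *jet* $j^Nv(s)$ lists the derivatives of $v$ at $s$ of order at most $N$, and $J^N$ is the vector space of such lists. Appendix A states the standard facts we need.

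## 2. Ex Post Implementation

There are $n$ agents and $k+1$ alternatives, numbered $0,\dots,k$. Agent $i$ observes $s_i\in[0,1]^{d_i}$ and has quasilinear utility. A *valuation* is a profile $v=(v_1,\dots,v_n)$ of maps $v_i:S\to\mathbb R^k$. Here $v_i^\ell(s)$ is agent $i$'s value for alternative $\ell$ minus her value for alternative $0$. Lotteries are points of $\Delta=\{x\in\mathbb R^k_{\ge0}:\sum_\ell x^\ell\le1\}$.

**Definition 1.** A *rule* is a measurable map $q:S\to\Delta$. It is *implementable* if there are payments $p_i:S\to\mathbb R$ such that, for all $i$ and all $s,s'$ with $s'_{-i}=s_{-i}$,
$$q(s)\cdot v_i(s)-p_i(s)\ \ge\ q(s')\cdot v_i(s)-p_i(s').\tag{1}$$
It is *strictly implementable* if the inequality is strict for $s'\ne s$, and *trivial* if it is almost everywhere constant. The same definitions apply on any box.

Adding two strict inequalities gives $(q(s)-q(s'))\cdot(v_i(s)-v_i(s'))>0$, so strictly implementable rules are nontrivial. Also, (1) is preserved by $(q,p)\mapsto(c+\gamma q,\gamma p)$ for $\gamma>0$. Any bounded $\mathbb R^k$-valued solution can therefore be scaled into $\Delta$.

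We assume throughout that $n\ge2$ and every $d_i\ge2$. These assumptions are needed for impossibility. A lone agent can be offered a menu, and a threshold on a one-dimensional signal is implementable whenever the relevant value is increasing in that signal.

**Definition 2.** A set $\mathcal G\subseteq C^r$ is *generic* if it is open and, for every $v\in C^r$, we have $v+\pi\in\mathcal G$ for almost every $\pi\in\Pi_r$.

A generic set meets each $\mathcal A_\delta$, and each $C^m$ and $\Pi_m$ with $m\ge r$, in an open dense set. We can now state our main result.

**Theorem 1.** *Let $\kappa=\sum_i(d_i-1)$. There is an integer $r$, depending only on $k,d_1,\dots,d_n$, such that the following hold.*

1. *If $k<\kappa$, then for all $v$ in a generic subset of $C^r$, every implementable rule is trivial.*
2. *If $k\ge\kappa$, then each $\mathcal A_\delta$, and each $\Pi_m$ with $m\ge1$, contains a nonempty open set of valuations that admit a strictly implementable rule.*
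3. *If $k>\kappa$ or $k=\kappa=2$, then so does $C^m$ for $r\le m\le\infty$.*

Part 1 is Theorem 3, part 2 is Theorem 4, and part 3 combines Theorems 5 and 6.

### 2.1 Rules as Subgradients

Once $s_{-i}$ is fixed, agent $i$ faces an affine score in the sense of Frongillo and Kash. Her type set is the image of $v_i(\cdot,s_{-i})$, which is typically not convex. Their construction of a convex function from such a score leads to a linear differential equation.

**Lemma 1.** *Let $v\in C^1$ and let $q$ be implementable on a box. Then $q$ is a weak solution of*
$$E_{iab}(q):=\partial_aq\cdot\partial_bv_i-\partial_bq\cdot\partial_av_i=0\qquad(1\le i\le n,\ a,b\in I_i).\tag{2}$$
*That is, $\int q\cdot(\partial_bv_i\,\partial_a\varphi-\partial_av_i\,\partial_b\varphi)=0$ for every $C^1$ function $\varphi$ compactly supported in the interior of the box.*

*Proof.* Fix $i$ and $s_{-i}$, and for $t\in\mathbb R^k$ let
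$$G(t)=\sup_{s_i'}\ \{q(s_i',s_{-i})\cdot t-p_i(s_i',s_{-i})\}.$$
By (1), the supremum at $t=v_i(s)$ is attained at $s_i'=s_i$. As $q$ is bounded, $G$ is finite, convex, and Lipschitz, and $q(s)\in\partial G(v_i(s))$.

The function $U(s_i)=G(v_i(s))$ is Lipschitz. By the subgradient inequality, $s_i'\mapsto U(s_i')-q(s)\cdot v_i(s_i',s_{-i})$ is minimized at $s_i$. Hence $\partial_aU=q\cdot\partial_av_i$ for $a\in I_i$ and almost every $s_i$. Mixed distributional derivatives of $U$ commute, which gives the identity on this slice. Now integrate over $s_{-i}$. ∎

For a converse, given $U=(U_1,\dots,U_n)$ and $q$, define
$$L_v(U,q)=\big(\partial_aU_{i(a)}-q\cdot\partial_av_{i(a)}\big)_{a=1}^D.$$

**Definition 3.** Let $v,U$ be $C^2$ and let $q$ be continuous and $\mathbb R^k$-valued on a box. The pair $(U,q)$ is a *regular solution* if $L_v(U,q)=0$ and
$$\nabla_i^2U_i(s)-\sum_\ell q^\ell(s')\nabla_i^2v_i^\ell(s)\succ0\qquad\text{for all }i,s,s'.\tag{3}$$

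**Lemma 2.** *If $(U,q)$ is a regular solution, then $q$, scaled into $\Delta$ if necessary, is strictly implementable.*

*Proof.* Set $p_i=q\cdot v_i-U_i$. The difference between the two sides of (1) is
$$B_i(s',s)=U_i(s)-U_i(s')-q(s')\cdot\big(v_i(s)-v_i(s')\big).\tag{4}$$
As a function of $s_i$, this vanishes together with its gradient at $s_i'$, and it is strictly convex by (3). ∎

We will use two features of (3). It survives small $C^2$ changes in $U,v$ and small uniform changes in $q$. Also, if it holds at $s=s'=s^*$, then it holds on a small box around $s^*$.

### 2.2 Valuations as Scoring Rules

This subsection gives the intuition for the threshold, which Section 3 makes precise. In the proof of Lemma 1, the convex conjugate $G^*$ satisfies
$$p_i(s)=G^*(q(s)),\qquad v_i(s)\in\partial G^*(q(s)).$$
Thus $x\mapsto p_i(s)+v_i(s)\cdot(x-q(s))$ is the expected score of a proper scoring rule, for report $q(s)$ and belief $x$.

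Suppose agent $i$ is offered a $d_i$-dimensional surface of lotteries. A scoring rule on this surface is described by the values of $G^*$ there and by the $k-d_i$ normal components of its subgradient. So $v_i$ involves only $k-(d_i-1)$ free functions. Choosing the rule supplies $k$ more, for a total of $nk-\kappa+k$. A general valuation consists of $nk$ functions, so we should need $k\ge\kappa$.

## 3. Duality and Counting

The count above assumes a smooth rule of full rank, and an implementable rule need be neither. We therefore count in an abstract differential field, where every element has derivatives. Because (2) is linear in $q$, the conclusion will transfer to weak solutions.

A *differential polynomial* is a real polynomial $P$ in the formal symbols $\partial^\alpha v_i^\ell$. We write $P[v]$ for the function obtained by substituting an actual valuation. Let $\mathcal F$ be the fraction field of the ring of differential polynomials, with its commuting derivations $\partial_1,\dots,\partial_D$. An *extension* is a larger field to which these derivations extend and still commute.

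We write $\mathcal K\langle y\rangle$ for the differential field generated by a tuple $y$ over $\mathcal K$, and $\operatorname{td}(y/\mathcal K)$ for its differential transcendence degree (Fact 1). We omit $\mathcal K$ when it is $\mathbb R$. This degree is the precise form of "number of free functions," and $\operatorname{td}(v)=nk$.

### 3.1 Counting Scoring Rules

**Theorem 2.** *Let $q$ solve (2) in an extension of $\mathcal F$, with $\partial_aq\ne0$ for some $a$. Then each matrix $M_i=(\partial_aq^\ell)_{a\in I_i,\,\ell\le k}$ has rank $d_i$, and $k\ge\kappa$.*

*Proof.* Let $\mathcal K=\mathbb R\langle q\rangle$, let $k_i$ be the rank of $M_i$, and put $e_i=\min(k_i,d_i-1)$.

*1. We have $\operatorname{td}(v_i/\mathcal K)\le k-e_i$.* Consider the marginal prices $\mu_a=v_i\cdot\partial_aq$ for $a\in I_i$, so that $\mu=M_iv_i$. Equation (2) says that
$$\partial_a\mu_b=\partial_b\mu_a.\tag{5}$$
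By linear algebra over $\mathcal K$, the vector $v_i$ is determined by $\mu$ and $k-k_i$ of its own coordinates. Hence
$$\operatorname{td}(v_i/\mathcal K)\le k-k_i+\operatorname{td}(\mu/\mathcal K).$$
For fixed $a$, equation (5) makes every $\mu_b$ differentially algebraic over $\mathcal K\langle\mu_a\rangle$. So $\operatorname{td}(\mu/\mathcal K)\le1$, which proves the claim when $k_i=d_i$.

If $k_i<d_i$, choose a nonzero $c\in\mathcal K^{I_i}$ with $c^\top M_i=0$, and let $X=\sum_ac_a\partial_a$. Differentiating $\sum_ac_a\mu_a=0$ and using (5) gives
$$X\mu_b=-\sum_a(\partial_bc_a)\mu_a.$$
Thus $X$ preserves the $\mathcal K$-span of the $\mu_a$, and $\mu_b,X\mu_b,\dots,X^{d_i}\mu_b$ are linearly dependent over $\mathcal K$. Since $X^j$ has order exactly $j$, this dependence is a nonzero differential equation for $\mu_b$. Hence $\operatorname{td}(\mu/\mathcal K)=0$, as required.

*2. If $k_i<d_i$, then $\operatorname{td}(q)\le e_i$.* Choose $k_i=e_i$ columns spanning the column space of $M_i$. Let $\mathcal K_0$ be the differential field generated by the corresponding coordinates of $q$. Some nonzero $c\in\mathcal K_0^{I_i}$ annihilates these columns, and hence all columns. So each $q^\ell$ satisfies the nonzero equation $\sum_ac_a\partial_aq^\ell=0$ over $\mathcal K_0$.

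*3. Conclusion.* By step 1, $nk\le\operatorname{td}(q)+\sum_j(k-e_j)$, that is,
$$\sum_je_j\le\operatorname{td}(q).\tag{6}$$
Suppose $k_i<d_i$ for some $i$. By step 2 and (6), $e_j=0$ for all $j\ne i$. Since $d_j\ge2$, this means $k_j=0$. There is such a $j$ because $n\ge2$, and step 2 applied to it gives $\operatorname{td}(q)=0$. Then (6) forces every $M_j$ to vanish, contrary to assumption. So $k_i=d_i$ for all $i$, and (6) gives $\kappa\le\operatorname{td}(q)\le k$. ∎

### 3.2 From Fields to Functions

**Lemma 3.** *Let $E_0,E_1,\dots,E_m$ be homogeneous linear differential expressions in unknowns $y$, whose coefficients are differential polynomials. Suppose every solution of $E_1=\dots=E_m=0$ in every extension of $\mathcal F$ satisfies $E_0=0$. Then*
$$PE_0=\sum_{j=1}^mA_jE_j$$
*for a nonzero differential polynomial $P$ and linear differential operators $A_j$ whose coefficients are differential polynomials.*

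*Proof.* In the polynomial ring over $\mathcal F$ in all symbols $\partial^\alpha y$, take the ideal generated by all $\partial^\alpha E_j$ with $j\ge1$. It is closed under the derivations. It is generated by linear forms, so the quotient is a domain. The fraction field of the quotient is an extension in which $y$ solves the system. Hence $E_0$ lies in the ideal. Comparing terms of degree one in $y$ shows that $E_0$ is a finite $\mathcal F$-linear combination of the $\partial^\alpha E_j$. Clear denominators. ∎

**Corollary 1.** *If $k<\kappa$, there is a nonzero differential polynomial $P$ with the following property. For large $r$ and any $v\in C^r$, each bounded weak solution of (2) is almost everywhere constant near each interior point where $P[v]\ne0$.*

*Proof.* By Theorem 2 and Lemma 3, for each $c,\ell$ we have an identity $P\,\partial_cq^\ell=\sum A_{iab}E_{iab}(q)$. By taking a product we may use the same $P$ in all of them. Substitute $v$ and transpose. For a smooth test function $\varphi$ and any bounded measurable $q$, we obtain
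$$-\int q^\ell\,\partial_c(P[v]\varphi)=\sum\int q\cdot E_{iab}^\top(A_{iab}^\top\varphi).$$
For large $r$, each $A_{iab}^\top\varphi$ is $C^1$ with compact support, so the right side vanishes for a weak solution. By approximation, the left side then vanishes for $C^1$ test functions too. Replacing $\varphi$ by $\varphi/P[v]$ shows that all weak derivatives of $q$ vanish where $P[v]\ne0$. ∎

Above the threshold, a similar count applies to the transposed system.

**Corollary 2.** *If $k>\kappa$, there are a nonzero differential polynomial $Q_1$ and a matrix $R_v$ of linear differential operators, whose coefficients are differential polynomials, such that $L_vR_vh=Q_1[v]\,h$ for all $h$.*

*Proof.* The system $L_v^\top\lambda=0$ reads
$$\sum_{a\in I_i}\partial_a\lambda_a=0\quad(i\le n),\qquad\sum_{a=1}^D\lambda_a\,\partial_av_{i(a)}^\ell=0\quad(\ell\le k).$$
Suppose it has a nonzero solution in an extension of $\mathcal F$. The first equations make one coordinate of $\lambda$ in each block differentially algebraic over the others, so $\operatorname{td}(\lambda)\le\kappa$. Choose a block $I_j$ on which $\lambda\ne0$. The second equations make every $v_j^\ell$ differentially algebraic over $\mathbb R\langle\lambda,v_{-j}\rangle$. Therefore $nk\le\kappa+(n-1)k$, contradicting $k>\kappa$.

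Lemma 3, applied to each coordinate of $\lambda$, now gives $A\,L_v^\top=Q_1\cdot\mathrm{id}$ for some $A$ and some $Q_1\neq0$. Take $R_v=A^\top$. ∎

## 4. Few Alternatives

Corollary 1 confines all changes in a rule to the zero set of $P[v]$. We now show that, generically, the rule cannot change there either.

### 4.1 Walls

**Definition 4.** A *wall* for $v$ is a nonempty hypersurface $\Sigma=\{g=0\}$ in an open subset of the interior of $S$, with $\nabla g\ne0$, together with a nonzero $\zeta\in\mathbb R^k$, such that on $\Sigma$
$$\partial_ag\ \partial_b(\zeta\cdot v_i)=\partial_bg\ \partial_a(\zeta\cdot v_i)\qquad(i\le n,\ a,b\in I_i).\tag{7}$$

If a weak solution of (2) equals different constants $q^+$ and $q^-$ on the two sides of a hypersurface, the divergence theorem shows that the hypersurface is a wall, with $\zeta=q^+-q^-$.

**Lemma 4.** *For all large $N$ there is a closed set $Z\subseteq J^N$, a finite union of smooth submanifolds of codimension greater than $D$, with the following property. If $v\in C^{N+1}$ has a wall with $g$ of class $C^{N+1}$, then $j^Nv(s)\in Z$ for some $s$.*

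*Proof.* Call agent $i$ *active* at a point of $\Sigma$ if $\nabla_ig\ne0$ there. We distinguish two cases. If two agents are active at some point, work near that point and select these two. Otherwise work near any point, and select the unique agent active near it.

Write $\Sigma$ locally as a graph $s_a=\phi(s_{-a})$, and replace $g$ by $s_a-\phi$. In the first case $\phi$ has $D-1$ variables. In the second it depends only on the selected agent's coordinates, so on at most $D-2$ variables.

For a selected agent $i$, condition (7) says that $\nabla_i(\zeta\cdot v_i)$ is a multiple of $\nabla_ig$ on $\Sigma$. Hence $\zeta\cdot v_i$ is locally constant on each slice of $\Sigma$ with $s_{-i}$ fixed. Taking $g$ and $s_{-i}$ as part of a coordinate system, we get
$$\zeta\cdot v_i(s)=h_i(s_{-i})+g(s)\psi_i(s),$$
with $h_i,\psi_i$ of class $C^N$. Note that $h_i$ has at most $D-2$ variables.

Normalize some $\zeta^\ell$ to be $1$. At our point $g$ vanishes, so $j^Nv$ is a polynomial function of the following data:

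- the vector $\zeta$ and the $N$-jet of $\phi$;
- for each selected agent, the $N$-jet of $h_i$ and the $(N-1)$-jet of $\psi_i$;
- the $N$-jets of all components of $v$ other than the selected agents' $v_i^\ell$.

Let $\beta_j=\binom{N+j}{j}$, the dimension of the $N$-jets of one function of $j$ variables. The $(N-1)$-jet of $\psi_i$ has dimension $\beta_D-\beta_{D-1}$. Compared with $\dim J^N=nk\beta_D$, each selected agent therefore saves at least $\beta_{D-1}-\beta_{D-2}$ parameters. The jet of $\phi$ costs at most $\beta_{D-1}$ in the first case and $\beta_{D-2}$ in the second. In both cases the net saving is at least
$$\beta_{D-1}-2\beta_{D-2}-k,$$
which exceeds $D$ for large $N$. There are finitely many choices of agents and indices, so Fact 2 gives $Z$. ∎

### 4.2 Generic Valuations

**Lemma 5.** *Let $P$ be a nonzero differential polynomial. For large $r$, the following condition defines a generic subset of $C^r$: at each point of $S$, some derivative of $P[v]$ of order between $0$ and $\deg P$ is nonzero.*

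*Proof.* The condition is open because $S$ is compact. Regard $P$ as a polynomial on some $J^N$. For each set $\mathcal B$ of partial derivatives of $P$ (allowing $P$ itself), let $\mathcal M_{\mathcal B}\subseteq J^N$ be the set where the members of $\mathcal B$ vanish and have linearly independent differentials. These are finitely many smooth manifolds. By Fact 3, it suffices to verify the condition when $\Phi=j^Nv$ is transverse to all of them.

Suppose $P$ vanishes at $z=\Phi(s)$. Let $P_\omega$ be the lowest nonzero homogeneous term of its expansion about $z$, of degree $1\le\omega\le\deg P$. The derivatives of $P$ of order $\omega-1$ vanish at $z$, and their differentials there are the linear forms $\partial^\alpha P_\omega$ with $|\alpha|=\omega-1$. Let $\mathcal B$ be a maximal subfamily with independent differentials.

Then $z\in\mathcal M_{\mathcal B}$, and every tangent vector $\xi\in T_z\mathcal M_{\mathcal B}$ is annihilated by all these forms. Thus $\partial_\xi P_\omega=0$, so $P_\omega$ is invariant under translation by $T_z\mathcal M_{\mathcal B}$. By transversality, this tangent space and the image of $d\Phi_s$ span $J^N$. Hence $P_\omega\circ d\Phi_s$ is a nonzero polynomial. It is the term of degree $\omega$ in the Taylor expansion of $P[v]$ at $s$. ∎

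**Theorem 3.** *Let $k<\kappa$ and let $r$ be large. For all $v$ in a generic subset of $C^r$, every bounded weak solution of (2) on any box in $S$ is almost everywhere constant. In particular, every implementable rule on such a box is trivial.*

*Proof.* Take $P$ from Corollary 1 and $N,Z$ from Lemma 4. Require that $v$ satisfy the condition of Lemma 5 and that $j^Nv(S)$ avoid $Z$. The second requirement is generic by Fact 3 and the closedness of $Z$. So the two together define a generic set.

Let $q$ be a bounded weak solution, and put $f=P[v]$. Let $\Xi$ be the set of interior points of the box that have no neighborhood on which $q$ is almost everywhere constant. By Corollary 1, $f$ vanishes on $\Xi$. Since the interior is connected, it suffices to show that $\Xi$ is empty.

Suppose not, and choose $s^*\in\Xi$ at which the order of vanishing $\omega$ of $f$ is smallest. Then $1\le\omega\le\deg P$. Some derivative $g$ of $f$ of order $\omega-1$ has $\nabla g(s^*)\ne0$. By minimality of $\omega$, this $g$ vanishes on all of $\Xi$. For large $r$ it is of class $C^{N+1}$.

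Take a neighborhood of $s^*$ in which $\nabla g\neq0$ and both $\{g>0\}$ and $\{g<0\}$ are connected. These two sets avoid $\Xi$, so $q$ is almost everywhere constant on each. The constants differ because $s^*\in\Xi$. Thus $\{g=0\}$ is a wall, and Lemma 4 contradicts our choice of $v$. ∎

Like the theorem of Jehiel et al., the result has a residual version with little smoothness.

**Corollary 3.** *If $k<\kappa$, then for every $m\ge1$, a residual set of valuations in $C^m$ admits only trivial implementable rules.*

*Proof.* Let $\psi$ range over a countable dense set of the mean-zero functions in $L^1(S,\mathbb R^k)$. Consider the valuations for which (2) has a weak solution with $|q|\le1$ and $\int q\cdot\psi\ge1$. This set is closed in $C^m$ by weak-$*$ compactness, and has empty interior by Theorem 3. Every valuation admitting a nontrivial implementable rule lies in one of these sets. ∎

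## 5. Many Alternatives

We now construct regular solutions. Write $w_a(s)=\partial_av_{i(a)}(s)\in\mathbb R^k$.

Suppose first that the $w_a$ are constants $w_a^0$, as for the private values $v_i^0(s)=\sum_{a\in I_i}s_aw_a^0$. The mechanism dual to the quadratic score gives a solution:
$$q^0(s)=\sum_as_aw_a^0,\qquad U_1=\dots=U_n=U^0:=\tfrac12|q^0|^2.\tag{8}$$
The Hessian $\nabla_i^2U^0$ is the Gram matrix of $(w_a^0)_{a\in I_i}$, so (8) is regular when each of these families is linearly independent. Our task is to correct this solution when the $w_a$ vary.

### 5.1 Analytic Valuations

Let $k\ge\kappa$. In this subsection we set the last $k-\kappa$ coordinates of $q$ to zero and discard those coordinates of $v$, so we may assume $k=\kappa$.

Choose one coordinate $a_i\in I_i$ for each agent, and let $Y$ be the set of the other $\kappa$ coordinates. Define the differential polynomial
$$Q_0=\det(w_a)_{a\in Y}\cdot\prod_i\det(w_a\cdot w_b)_{a,b\in I_i}.$$
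To see that $Q_0\ne0$, choose $b_i\in Y\setminus I_i$ and $\varepsilon>0$, and take
$$(w_a^0)_{a\in Y}\text{ the standard basis of }\mathbb R^\kappa,\qquad w_{a_i}^0=\varepsilon w_{b_i}^0.\tag{9}$$

Where $Q_0[v]\ne0$, we can write $w_{a_i}=\sum_{a\in Y}c_{ia}w_a$. The components of $L_v(U,q)=0$ indexed by $Y$ determine $q$ from $U$. The remaining components become $\partial_{a_i}U_i=\sum_{a\in Y}c_{ia}\partial_aU_{i(a)}$.

Let $c^0_{ia}$ be the coefficients associated with constant vectors $w^0_a$, and put $U_i=U^0+u_i$. We must solve
$$\partial_{a_i}u_i=\sum_{a\in Y}c_{ia}\partial_au_{i(a)}+h_i,\qquad h_i=\sum_{a\in Y}(c_{ia}-c_{ia}^0)\,\partial_aU^0.\tag{10}$$

Let $\Theta\subseteq\{z\in\mathbb C:|z|\le\theta\}$ be open and convex with $0\in\Theta$, and let $K$ be $\{0\}$ or $[0,1]$. Define
$$\Omega(\rho)=\{z\in\mathbb C^D:\ z_{a_i}\in\Theta\ \ \forall i,\ \ \operatorname{dist}(z_a,K)<\rho\ \ \forall a\in Y\}.$$

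**Lemma 6.** *Let $c_{ia}$ and $h_i$ be holomorphic on $\Omega(\rho)$ and real at real points. Suppose $\sum_a|c_{ia}|\le\gamma$, $|h_i|\le\eta$, and $4en\gamma\theta\le\rho$. Then (10) has a holomorphic solution on $\Omega(\rho/2)$, real at real points, with $|u_i|\le2\theta\eta$. If $h=O(|z|^2)$ at the origin, then $u=O(|z|^3)$.*

*Proof.* Let $\mathcal I_i$ denote integration in $z_{a_i}$ along the segment from $0$. Put
$$u_i^{(0)}=\mathcal I_ih_i,\qquad(Tu)_i=\mathcal I_i\sum_{a\in Y}c_{ia}\partial_au_{i(a)}.$$
We show that $u=\sum_{m\ge0}T^mu^{(0)}$ converges uniformly on $\Omega(\rho/2)$. It then solves (10).

Let $t=\sum_i|z_{a_i}|\le n\theta$. Suppose all components of some $u$ are bounded by $Ct^j/j!$ on $\Omega(\rho')$. Cauchy's estimate in the $Y$ coordinates, followed by integration, bounds the components of $Tu$ by $(\gamma/\sigma)\,Ct^{j+1}/(j+1)!$ on $\Omega(\rho'-\sigma)$. Applying this $m$ times with $\sigma=\rho/(2m)$ gives, on $\Omega(\rho/2)$,
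$$|(T^mu^{(0)})_i|\le\theta\eta\Big(\frac{2m\gamma}{\rho}\Big)^m\frac{(n\theta)^m}{m!}\le\theta\eta\,2^{-m}.$$
Finally, $T$ preserves reality and does not lower the order of vanishing at the origin. ∎

**Theorem 4.** *Let $k\ge\kappa$.*

1. *If $v$ is analytic near an interior point $s^*$ and $Q_0[v](s^*)\ne0$, then there is an analytic regular solution on a box around $s^*$.*
2. *For each $\delta>0$ there is a linear valuation $v^0$ such that every $v$ sufficiently close to $v^0$ in $\mathcal A_\delta$ has a regular solution on $S$.*

*Proof.* For part 1, translate $s^*$ to the origin and let $w_a^0=w_a(0)$. Choose $\rho$ so that the $c_{ia}$ are holomorphic and bounded on the polydisc of radius $\rho$. Apply Lemma 6 with $K=\{0\}$ and $\Theta$ a sufficiently small disc. Both factors in each term of $h_i$ vanish at the origin, so $u=O(|z|^3)$. Hence $q(0)=0$ and $\nabla_i^2U_i(0)=\nabla_i^2U^0\succ0$. So (3) holds on a small box.

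For part 2, let $\rho=\delta/2$, $K=[0,1]$, and $\theta=1+\rho$, and let $\Theta$ be the $\rho$-neighborhood of $[0,1]$. Define $v^0$ by (9) with $\varepsilon=\rho/(8en\theta)$. As $v\to v^0$ in $\mathcal A_\delta$, we have $c\to c^0$ and $h\to0$ uniformly on $\Omega(\rho)$. Thus Lemma 6 applies with $\gamma=2\varepsilon$, and $u\to0$ in $C^2(S)$ by Cauchy's estimates. It follows that $q\to q^0$ uniformly, and (3) persists. ∎

Since $v^0$ is linear, the neighborhood in part 2 meets every $\Pi_m$ with $m\ge1$ in a nonempty open set.

### 5.2 Smooth Valuations

With one more alternative, Corollary 2 lets us remove errors without analyticity.

**Theorem 5.** *Let $k>\kappa$ and let $r$ be large.*

1. *If $v\in C^r$ and $(Q_0Q_1)[v](s^*)\ne0$ at an interior point $s^*$, then there is a regular solution on a box around $s^*$.*
2. *There is a polynomial valuation with a $C^r$ neighborhood in which every valuation has a regular solution on $S$.*

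*Proof.* Let $y=(U,q)$ be an analytic regular solution for a valuation $\tilde v$. Wherever $Q_1[v]\ne0$, set
$$y'=y-R_v\big(L_vy/Q_1[v]\big).\tag{11}$$
By Corollary 2, $L_vy'=0$. Moreover,
$$L_vy=\big(q\cdot\partial_a(\tilde v-v)_{i(a)}\big)_a.\tag{12}$$

For part 1, let $\nu$ be the order of $R_v$, and let $\tilde v$ be the Taylor polynomial of $v$ at $s^*$ of degree $\nu+3$. Theorem 4 supplies $y$ near $s^*$. All derivatives of (12) of order at most $\nu+2$ vanish at $s^*$. So $y'$ has the same 2-jet as $y$ there, and is regular on a small box.

For part 2, choose a polynomial $\tilde v$ and an interior point at which $(Q_0Q_1)[\tilde v]\ne0$. Theorem 4 gives a regular solution $y$ on a box $S'$ on which $Q_1[\tilde v]$ has no zero. As $v\to\tilde v$ in $C^r(S')$, equations (11) and (12) show that $y'\to y$ in $C^2(S')$. So $y'$ is regular for all $v$ near $\tilde v$. Finally, identify $S'$ with $S$ by an affine change of each coordinate. This preserves regular solutions, polynomials, and the $C^r$ topology. ∎

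These theorems also give a local statement that is generic. By Lemma 5, the functions $Q_0[v]$ and $Q_1[v]$ generically vanish only to finite order. The zeros of such a function $f$ lie in finitely many hypersurfaces $\{\partial^\alpha f=0,\ \nabla\partial^\alpha f\ne0\}$, and so form a null set.

**Corollary 4.** *Let $k\ge\kappa$ and let $r$ be large. For all $v$ in a generic subset of $C^r$, assumed also analytic if $k=\kappa$, almost every signal profile has a box around it that carries a strictly implementable rule.*

By Theorem 3, when $k<\kappa$ there is generically no such box anywhere.

### 5.3 Two Agents and Three Alternatives

The smallest case at the threshold is $n=d_1=d_2=k=2$. Here we can treat smooth valuations and also obtain near efficiency. Write the two signals as $x,y\in[0,1]^2$, let $c=(\frac12,\frac12)$, and consider the private values $v_1^0=x-c$ and $v_2^0=y-c$. Each of the three alternatives is uniquely efficient on some open set.

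**Theorem 6.** *For every $\eta>0$, each $v$ sufficiently close to $v^0$ in $C^{14}$ admits a strictly implementable rule whose expected welfare is within $\eta$ of the optimum at every signal profile.*

*Proof.* Let $\tau=\eta/(2\log3)$ and $G(t)=\tau\log(1+e^{t_1/\tau}+e^{t_2/\tau})$. For $v^0$ we have the regular solution
$$U_1=U_2=U^0:=G(x+y-2c),\qquad q^0=\nabla G(x+y-2c).$$
This is the exponential mechanism [Huang and Kannan 2012], which Frongillo and Kash derive as the dual of the log score. It takes values in the interior of $\Delta$ and loses at most $\tau\log3=\eta/2$ in welfare. It therefore suffices to find solutions of $L_v(U,q)=0$ that converge to this one in $C^2$ as $v\to v^0$.

*1. Reduction to one equation.* Let $W_i$ be the matrix with rows $(w_a)_{a\in I_i}$, and put $\Gamma=W_2W_1^{-1}$. Define
$$\mathcal PU=\partial_{y_1}(\Gamma\nabla_xU)_2-\partial_{y_2}(\Gamma\nabla_xU)_1.$$
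If $U_1\in C^3$ and $\mathcal PU_1=0$, we obtain a solution by setting
$$q=W_1^{-1}\nabla_xU_1,\qquad U_2(x,y)=U^0(x,0)+\int_0^1y\cdot(\Gamma\nabla_xU_1)(x,ty)\,dt.$$
So it is enough to solve $\mathcal PU_1=0$ with $U_1\to U^0$ in $C^3(S)$.

Extend $\Gamma-I$ to $\mathbb R^4$ by a bounded linear extension operator, with support in a fixed open ball $O\supset S$. Then
$$\mathcal P^\top=\square+\mathcal E,\qquad\square=\partial_{y_1}\partial_{x_2}-\partial_{y_2}\partial_{x_1},$$
where $\mathcal E$ has order at most two and real coefficients of size $\epsilon\to0$ in $C^{12}$. Below, $\|\cdot\|_m$ is the norm of the Sobolev space $H^m(\mathbb R^4)$, and constants $C$ are uniform for small $\epsilon$.

*2. An energy estimate.* The vector field $X=x_2\partial_{y_1}+y_1\partial_{x_2}-x_1\partial_{y_2}-y_2\partial_{x_1}$ is divergence-free, and the commutator $[\square,X]$ is the Laplacian. So for real smooth $\psi$ supported in a fixed ball,
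$$\|\nabla\psi\|_0^2=-2\langle\square\psi,X\psi\rangle.$$
Write $\mathcal E$ as a symmetric operator $\mathcal E_2$ plus an operator of order at most one. We have $2\langle\mathcal E_2\psi,X\psi\rangle=\langle[\mathcal E_2,X]\psi,\psi\rangle$, and this commutator has order at most two. Hence $|\langle\mathcal E\psi,X\psi\rangle|\le C\epsilon\|\psi\|_1^2$. With Poincaré's inequality, we get
$$\|\psi\|_1\le C\|\mathcal P^\top\psi\|_0.\tag{13}$$

*3. The estimate in negative norms.* We claim that for $v$ close enough to $v^0$,
$$\|\varphi\|_{-5}\le C\|\mathcal P^\top\varphi\|_{-6}\qquad(\varphi\in C_c^\infty(O)).\tag{14}$$
Let $\Lambda=(1-\sum_a\partial_a^2)^3$ and $\psi=\Lambda^{-1}\varphi$, so that $\|\psi\|_1=\|\varphi\|_{-5}$. Fix a smooth cutoff $\chi$ equal to $1$ near $\overline O$. Away from the origin, the kernel of $\Lambda^{-1}$ is smooth and decays exponentially with all its derivatives. Hence $\|(1-\chi)\psi\|_2\le C\|\varphi\|_{-6}$. Also
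$$\mathcal P^\top\psi=\Lambda^{-1}\mathcal P^\top\varphi+\Lambda^{-1}[\Lambda,\mathcal E]\psi.$$
The commutator has order at most seven and coefficients of size $O(\epsilon)$ in $C^6$. So the last term has $L^2$ norm at most $C\epsilon\|\psi\|_1$. Applying (13) to $\chi\psi$ and absorbing that term gives
$$\|\varphi\|_{-5}\le C\|\mathcal P^\top\varphi\|_{-6}+C\|\varphi\|_{-6}.\tag{15}$$

If the claim failed, there would be valuations tending to $v^0$, with operators $\mathcal P_j$, and functions $\varphi_j$ with $\|\varphi_j\|_{-5}=1$ and $\|\mathcal P_j^\top\varphi_j\|_{-6}\to0$. By Rellich's theorem, a subsequence converges in $H^{-6}$ to some $\varphi$. This limit is nonzero by (15), has compact support, and satisfies $\square\varphi=0$. Its Fourier transform is continuous and vanishes off a quadric, so it is zero, a contradiction.

*4. Solving the equation.* Let $h=-\mathcal PU^0$. Since $\square U^0=0$, we have $\|h\|_5\to0$. By (14), the functional $\mathcal P^\top\varphi\mapsto\langle h,\varphi\rangle$ is well defined and has norm at most $C\|h\|_5$ on a subspace of $H^{-6}$. The Hahn–Banach theorem gives $u\in H^6$ with $\mathcal Pu=h$ on $O$ and $\|u\|_6\le C\|h\|_5$. As $H^6(\mathbb R^4)$ embeds in $C^3$, the function $U_1=U^0+u$ is as required. ∎

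For generic valuations in the same neighborhood, the theorem of Jehiel et al. allows only constant deterministic rules. These lose an amount of welfare bounded away from zero at some profiles.

### 5.4 Opposed Interests

One might hope to replace the open sets in Theorem 1 by generic ones. On the whole signal space this is impossible, however many alternatives there are.

**Proposition 1.** *For every $k$, there is an entire analytic valuation such that all continuous valuations uniformly close to it admit only trivial implementable rules.*

*Proof.* Let $\mathbb E_i$ and $\mathbb E$ denote uniform averages over $s_i$ and over $s$, and put $\tilde v_i=v_i-\mathbb E_iv_i$. Suppose that $|\tilde v_i|\le M$ and $V_i:=\mathbb E_i[\tilde v_i\tilde v_i^\top]\succeq\sigma I$ everywhere, with $\sigma>0$.

Let $q$ be implementable, fix $s_{-i}$, and let $U_i$ be the truthful utility. The quantity $B_i(s',s)$ in (4) is nonnegative, and its average over both $s_i$ and $s_i'$ is $\mathbb E_i[q\cdot\tilde v_i]$. Furthermore,
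$$\int B_i(s',s)\,\tilde v_i(s)\,ds_i=\mathbb E_i[U_i\tilde v_i]-V_i\,q(s').$$
So $q(s')$ is within $(M/\sigma)\int B_i(s',s)\,ds_i$ of a vector that does not depend on $s_i'$. Averaging gives $\mathbb E_i|q-\mathbb E_iq|\le(2M/\sigma)\,\mathbb E_i[q\cdot\tilde v_i]$. Averaging out one agent at a time, we obtain
$$\mathbb E|q-\mathbb Eq|\le\sum_i\mathbb E|q-\mathbb E_iq|\le\frac{2M}{\sigma}\,\mathbb E\Big[(q-\mathbb Eq)\cdot\sum_i\tilde v_i\Big].$$
Hence $q$ is trivial whenever $\sup|\sum_i\tilde v_i|<\sigma/(2M)$.

Now take $v_i^\ell(s)=\gamma_i\cos(2\pi\ell\sum_as_a)$, with nonzero $\gamma_i$ summing to zero. Then $V_i=\gamma_i^2I/2$ and $\sum_i\tilde v_i=0$. So for suitable $M$ and $\sigma$, the required conditions hold on a uniform neighborhood. ∎

## 6. Discussion

We have seen that the generic impossibility of ex post implementation survives randomization when there are at most $\sum_i(d_i-1)$ alternatives, and that this bound is exact for analytic valuations. In the dual view, each agent's incentives cost $d_i-1$ free functions, and each alternative beyond the first supplies one. Theorem 2 also suggests why additional alternatives do not help deterministic rules. In the generic algebraic setting, a nonconstant solution must respond to every direction of every agent's signal, which a rule with finite range cannot do.

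One case remains open in the smooth category.

**Question 1.** If $k=\kappa\ge3$, does some nonempty open set of valuations in $C^\infty$ admit nontrivial implementable rules?

Here the system $L_v=0$ has as many equations as unknowns. Smooth systems of this kind can fail to be solvable even when their analytic counterparts are solvable, so the count alone does not decide the matter.

Our algebraic argument also gives no explicit value for the smoothness $r$ in Theorem 1, although Corollary 3 removes it from the residual form of the impossibility result. Finally, above the threshold we have mostly addressed existence. It would be interesting to know how much welfare lotteries can secure when valuations are far from private.

## A. Algebra and Transversality Primer

An element $y$ is *differentially algebraic* over a differential field $\mathcal K$ if its derivatives $\partial^\alpha y$, including $y$ itself, satisfy a nonzero polynomial equation over $\mathcal K$. For a finite tuple $y$, the degree $\operatorname{td}(y/\mathcal K)$ is the largest number of its entries whose derivatives are, all together, algebraically independent over $\mathcal K$.

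**Fact 1** [Kolchin 1973, Chapter II]. *In characteristic zero, $\operatorname{td}(y/\mathcal K)$ depends only on the extension $\mathcal K\langle y\rangle$ of $\mathcal K$, and*
$$\operatorname{td}(y,z/\mathcal K)=\operatorname{td}(y/\mathcal K)+\operatorname{td}(z/\mathcal K\langle y\rangle).$$

In particular, adjoining one element raises the degree by $0$ if it is differentially algebraic and by $1$ otherwise. Enlarging the base field cannot raise the degree.

**Fact 2** [Bochnak et al. 1998, §§2.8–2.9]. *The closure of the image of a polynomial map defined on $\mathbb R^m$ is a finite union of smooth submanifolds of dimension at most $m$.*

**Fact 3.** *Let $\mathcal M\subseteq J^N$ be a smooth submanifold, and let $v\in C^r$ with $r>N+D$. For almost every $\pi\in\Pi_r$, the map $j^N(v+\pi)$ is transverse to $\mathcal M$ at every point of $S$. In particular, it avoids $\mathcal M$ if the codimension of $\mathcal M$ exceeds $D$.*

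This is the parametric transversality theorem. After extending $v$ to $\mathbb R^D$, the map $(s,\pi)\mapsto j^N(v+\pi)(s)$ is a $C^{D+1}$ submersion. One then applies Sard's theorem to the projection from the preimage of $\mathcal M$ to $\Pi_r$.

## References

- G. Anastasiadis, G. Christodoulou, E. Koutsoupias, A. Kovács, and C. Schecker. 2026. Tight bounds for fractional and randomized truthful scheduling. arXiv:2611.06642.
- D. Bergemann and S. Morris. 2005. Robust mechanism design. *Econometrica* 73.
- S. Bikhchandani. 2006. Ex post implementation in environments with private goods. *Theoretical Economics* 1.
- J. Bochnak, M. Coste, and M.-F. Roy. 1998. *Real Algebraic Geometry*. Springer.
- P. Dasgupta and E. Maskin. 2000. Efficient auctions. *Quarterly Journal of Economics* 115.
- A. Eden, M. Feldman, A. Fiat, K. Goldner, and A. Karlin. 2019. Combinatorial auctions with interdependent valuations: SOS to the rescue. *EC*.
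- T. Feng, A. Niemeyer, and Q. Wu. 2023. The limits of ex post implementation without transfers. *Theoretical Economics* 18.
- R. Frongillo and I. Kash. 2012. General truthfulness characterizations via convex analysis. arXiv:1211.3043.
- M. Gromov. 1986. *Partial Differential Relations*. Springer.
- L. Hörmander. 1955. On the theory of general partial differential operators. *Acta Mathematica* 94.
- Z. Huang and S. Kannan. 2012. The exponential mechanism for social welfare: Private, truthful, and nearly optimal. *FOCS*.
- P. Jehiel, M. Meyer-ter-Vehn, and B. Moldovanu. 2008. Ex-post implementation and preference aggregation via potentials. *Economic Theory* 37.
- P. Jehiel, M. Meyer-ter-Vehn, B. Moldovanu, and W. Zame. 2006. The limits of ex post implementation. *Econometrica* 74.
- P. Jehiel and B. Moldovanu. 2001. Efficient design with interdependent valuations. *Econometrica* 69.
- F. John. 1938. The ultrahyperbolic differential equation with four independent variables. *Duke Mathematical Journal* 4.
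- E. Kolchin. 1973. *Differential Algebra and Algebraic Groups*. Academic Press.
- Y. Li. 2026. Sharp bounds for truthful-in-expectation scheduling. arXiv:2611.05134.
- R. P. McAfee and J. McMillan. 1988. Multidimensional incentive compatibility and mechanism design. *Journal of Economic Theory* 46.
- M. Meyer-ter-Vehn and S. Morris. 2011. The robustness of robust implementation. *Journal of Economic Theory* 146.
- J.-C. Rochet. 1987. A necessary and sufficient condition for rationalizability in a quasi-linear context. *Journal of Mathematical Economics* 16.
- W. Wang, C. Xu, and Y. Zhang. 2026. Tight analysis of randomized truthful scheduling: An $(m+1)/2$ lower bound. arXiv:2611.05142.
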